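# A short proof of sparse domination for variational truncations on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Zorin-Kranich's sparse bounds for the $r$-variation of truncated singular integrals and ball averages on Ahlfors regular spaces. We show that, outside a small set, either family is a martingale plus a square summable error. Paths are measured in a single seminorm that dominates all $r$-variations, $r>2$, and all jump functions at once. The argument also improves the dependence on $r$, removes the Hölder hypothesis on the quasi-metric, and gives the sparse jump inequality for singular integrals.

## 1. Introduction

### Setting

Let $\rho$ be a quasi-metric and $\mu$ a Borel measure on $X$. Write $|E|=\mu(E)$, $\langle f\rangle_E=|E|^{-1}\int_Ef$ and $B(x,t)=\{y:\rho(x,y)<t\}$. We assume that $|B(x,t)|\simeq t^D$ for all $x\in X$ and $t>0$. We also assume the *small boundary property*: for some $\eta\in(0,1]$, every ball $B$ and all $0<\tau\le1$,
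$$
\big|\{y:\operatorname{dist}(y,B)\le\tau\operatorname{diam}B,\ \operatorname{dist}(y,X\setminus B)\le\tau\operatorname{diam}B\}\big|\lesssim\tau^\eta|B|. \tag{1}
$$
The kernel $K$ satisfies $|K(x,y)|\le\rho(x,y)^{-D}$, the smoothness condition
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{\rho(x,x')^\eta}{\rho(x,y)^{D+\eta}}\qquad\text{if }\rho(x,y)\ge2\rho(x,x')>0,
$$
and the cancellation condition
$$
\int_{s<\rho(x,y)<t}K(x,y)\,d\mu(y)=\int_{s<\rho(x,y)<t}K(y,x)\,d\mu(y)=0,\qquad 0<s<t<\infty.
$$
By dominated convergence, cancellation also holds on the annuli $s<\rho\le t$. As usual, $\rho$ and $K$ are assumed measurable. Put
$$
T_tf(x)=\int_{\rho(x,y)>t}K(x,y)f(y)\,d\mu(y),\qquad A_tf(x)=\langle f\rangle_{B(x,t)}.
$$
Throughout, $f$ is integrable on balls. For $T_tf$ we also assume that the defining integrals converge absolutely, as they do for $f\in L^p$, $1\le p<\infty$.

For a complex function $a$ on an ordered set $I$, let
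$$
\dot V^r(a)=\sup_{t_0<\dots<t_N}\Big(\sum_{i=1}^N|a(t_i)-a(t_{i-1})|^r\Big)^{1/r},\qquad \|a\|_{V^r(I)}=\sup_I|a|+\dot V^r(a).
$$
The jump count $\mathcal J_\lambda(a)$ is the supremum of those $N$ for which some $t_0<\dots<t_N$ have $|a(t_i)-a(t_{i-1})|>\lambda$ for all $i$. We work with the *weak quadratic variation*
$$
W(a)=\sup_{N\ge1}\ \sup_{t_0\le\dots\le t_N}\frac1{\sqrt N}\sum_{i=1}^N|a(t_i)-a(t_{i-1})|.
$$

Fix a system $\mathcal D$ of Christ cubes, and let $Q^*$ be a fixed dilate of $Q$ (see Section 3). A family $\mathcal S\subset\mathcal D$ is *$\frac12$-sparse* if there are pairwise disjoint sets $G(Q)\subset Q$, $Q\in\mathcal S$, with $|G(Q)|\ge|Q|/2$. Its sparse operator is
$$
\mathcal A_{\mathcal S}f=\sum_{Q\in\mathcal S}\langle|f|\rangle_{Q^*}1_Q.
$$

**Theorem.** *Let $U_t=T_t$ or $U_t=A_t$. For every $f$ there are $\frac12$-sparse families $\mathcal S^n\subset\mathcal D$ such that, almost everywhere,*
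$$
\sup_{t>0}|U_tf|+W(U_tf:t>0)\le C\liminf_{n\to\infty}\mathcal A_{\mathcal S^n}f. \tag{2}
$$
*Consequently, with the same families and for all $r>2$,*
$$
\|U_tf\|_{V^r(0,\infty)}\le C\Big(\frac r{r-2}\Big)^{1/r}\liminf_{n\to\infty}\mathcal A_{\mathcal S^n}f, \tag{3}
$$
$$
\sup_{\lambda>0}\lambda\sqrt{\mathcal J_\lambda(U_tf:t>0)}\le C\liminf_{n\to\infty}\mathcal A_{\mathcal S^n}f. \tag{4}
$$
*The constants depend only on $\eta$ and the structural constants of $X$ and $\mathcal D$.*

### Previous results

Variational inequalities go back to Lépingle [Lép] for martingales and Bourgain [Bo] for averages. For convolution singular integrals on $\mathbb R^D$, see [CJRW, JSW, MST]. De França Silva and Zorin-Kranich [FZ] derived sparse bounds for sharp truncations from unweighted bounds. Chen and Hong [CH] proved $L^2$ jump and variation bounds for non-convolution kernels on $\mathbb R^D$ under a Dini-type condition. Endpoint bounds for rough convolution kernels were recently obtained in [BS].

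In the present generality, the best results, and the only proof I know, are due to Zorin-Kranich [ZK, Theorems 1.3 and 1.8]. He proves (3) with constant $Cr/(r-2)$, assuming for $T_t$ a Hölder condition on $\rho$. For averages he also proves a sparse bound for $\lambda\sqrt{\mathcal J_\lambda}$, with families that depend on $\lambda$. (The factor $\lambda^{-1}$ in his Theorem 1.3 is a misprint for $\lambda$; compare his Proposition 4.1.) His closing remark leaves the corresponding bound for $T_t$ open.

### What is new

The theorem contains both theorems of [ZK], and therefore gives the same weighted corollaries. It has a smaller constant in (3) and needs no Hölder condition on $\rho$. It includes jumps of singular integrals, and one choice of sparse families serves all $r$ and $\lambda$. To my knowledge, (2) and (4) are new.

The main contribution is the simpler proof. The proof in [ZK] uses smooth truncations, two applications of the Cotlar–Stein lemma, Lépingle's inequality, an external theorem on intrinsic square functions, three Calderón–Zygmund arguments, a subadditive majorant for jumps, and a summation lemma in $L^{1/2,\infty}$. Here, beyond textbook measure theory, we quote only the existence of Christ cubes. There are three simplifications.

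1. Since $W$ is a seminorm, jumps and variations need no separate treatment. Its martingale estimate follows by expanding a square (Lemma 1).
2. One estimate for sums of mean zero bumps (Lemma 2), used directly and by duality, supplies all the almost orthogonality. Sharp truncations are themselves such bumps.
3. That estimate treats martingale differences and Calderón–Zygmund atoms alike. We therefore work with $f\in L^1$ at once, without first proving an $L^2$ theorem.

Several ideas are borrowed. Comparison with a martingale comes from [JKRW, JSW, KZ, ZK], and comparison of a truncation with an average of the full operator from [DR]. Taking a supremum over bumps follows Wilson [Wi]. The final stopping time follows Lacey [La] and Lerner [Le]. Lemma 1 combines the greedy splitting of [PX, MSZ] with the estimate behind the pathwise construction of quadratic variation in [Bi, Ka]; see also [Ło]. I claim no priority for that lemma.

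## 2. The seminorm $W$

Clearly $W$ is a seminorm, $|a(t)-a(s)|\le W(a)$, and $W\le\dot V^2$. Writing $a(t)=a(\min(t,s))+a(\max(t,s))-a(s)$ gives, for $s\in I$,
$$
W(a)\le W(a(t):t\le s)+W(a(t):t\ge s). \tag{5}
$$
Moreover,
$$
\lambda\sqrt{\mathcal J_\lambda(a)}\le W(a),\qquad \dot V^r(a)\le\sqrt2\Big(\frac r{r-2}\Big)^{1/r}W(a).
$$
The first inequality is immediate. For the second, let $\delta_1\ge\delta_2\ge\dots$ be the moduli of the increments along some increasing sequence. The endpoints of the $m$ largest increments form a nondecreasing sequence of $2m$ points, so $m\delta_m\le\sqrt{2m}\,W(a)$. Now use $\sum_{m\ge1}m^{-r/2}\le r/(r-2)$.

Thus (3) and (4) follow from (2).

**Lemma 1.** *Let $(M_i)_{i\ge0}$ be a martingale on a $\sigma$-finite filtered measure space. Put $d_i=M_i-M_{i-1}$ and $s=(\sum_{i\ge1}|d_i|^2)^{1/2}$. Then*
$$
|\{W(M)>7\}|\le5\|s\|_2^2.
$$

*Proof.* We may assume that $s\in L^2$ and, by monotone convergence, that there are finitely many steps. Fix $\lambda>0$. Starting from $Z_0=0$, define
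$$
(Z_i,\xi_i)=\begin{cases}(Z_{i-1}+d_i,\ 0)&\text{if }|Z_{i-1}+d_i|\le\lambda,\\ (0,\ Z_{i-1}+d_i)&\text{otherwise.}\end{cases}
$$
Then $M_i=M_0+Z_i+\xi_1+\dots+\xi_i$ and $|Z_i|\le\lambda$. Also
$$
\lambda|\xi_i|\le|\xi_i|^2=|Z_{i-1}+d_i|^2-|Z_i|^2.
$$
Expanding the square and summing gives
$$
\lambda\sum_i|\xi_i|\le s^2+2|Y_\lambda|,\qquad Y_\lambda=\sum_i\overline{Z_{i-1}}\,d_i.
$$
The summands of $Y_\lambda$ are martingale differences, so $\|Y_\lambda\|_2\le\lambda\|s\|_2$. Hence $Y=\sum_{p\ge0}|Y_{2^{-p}}|$ satisfies $\|Y\|_2\le2\|s\|_2$.

Given $i_0\le\dots\le i_N$, take $\lambda=2^{-p}$ with $1\le\lambda\sqrt N<2$. Then
$$
\frac1{\sqrt N}\sum_{\nu=1}^N|M_{i_\nu}-M_{i_{\nu-1}}|\le2\lambda\sqrt N+\frac{s^2+2|Y_\lambda|}{\lambda\sqrt N}\le4+s^2+2Y.
$$
So $W(M)\le7$ outside $\{s>1\}\cup\{Y>1\}$. Apply Chebyshev's inequality. ∎

## 3. Cubes and bumps

Christ's theorem [Ch, Theorem 11] provides $\kappa>1$ and, after deleting a null set from $X$, partitions $\mathcal D_k$, $k\in\mathbb Z$, with the following properties. The partition $\mathcal D_{k-1}$ refines $\mathcal D_k$. Each $Q\in\mathcal D_k$ lies between two balls with a common centre $c_Q$ and radii comparable to $\kappa^k$, so $|Q|\simeq\kappa^{kD}$. Finally, after decreasing $\eta$ if necessary,
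$$
|\{x\in Q:\operatorname{dist}(x,X\setminus Q)\le\tau\kappa^k\}|\lesssim\tau^\eta|Q|,\qquad\tau>0. \tag{6}
$$
Cubes remember their generation, and $\mathcal D$ is the collection of all cubes. Put
$$
\theta=\kappa^{-\eta/2}<1,\qquad I_k=[\kappa^{k-1},\kappa^k].
$$

For $Q\in\mathcal D_k$ let $Q^*=B(c_Q,L\kappa^k)$. The constant $L$ is so large that $Q^*$ contains every closed ball of radius $\kappa^k$ centred in $Q$. By volume counting, a set of diameter $O(\kappa^k)$ meets only $O(1)$ of the balls $Q^*$, $Q\in\mathcal D_k$. Define two functions by their values on each $Q\in\mathcal D_k$:
$$
E_kh=\langle h\rangle_Q,\qquad\operatorname{osc}_kh=\sup_{y,y'\in Q}|h(y)-h(y')|.
$$

A set *cuts* a cube if the cube meets both the set and its complement. For an open or closed ball $B$ of radius comparable to $\kappa^j$,
$$
\sum_{P\in\mathcal D_k:\ B\text{ cuts }P}|P|\lesssim\theta^{2(j-k)}\kappa^{jD},\qquad k\le j. \tag{7}
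$$
Indeed, this is trivial when $j-k$ is bounded. Otherwise, for open balls it follows from (1), since regularity gives $\operatorname{diam}B\simeq\kappa^j$. Finitely many cubes cut by a closed ball are also cut by a slightly larger open ball, which gives the closed case.

For $Q\in\mathcal D_j$ and a measurable $\phi$ vanishing outside $Q^*$, put
$$
\|\phi\|_Q=\sup|\phi|+\sup_{k\le j}\frac{\|\operatorname{osc}_k\phi\|_2}{\theta^{j-k}|Q|^{1/2}}.
$$
Call $\phi$ a *$Q$-bump* if this norm is finite and $\int\phi=0$. Let $S_jh$ be the function whose value on each $Q\in\mathcal D_j$ is
$$
S_jh=\sup\Big\{\frac1{|Q|}\Big|\int\phi h\Big|:\ \phi\text{ is a $Q$-bump},\ \|\phi\|_Q\le1\Big\}.
$$

**Lemma 2.** *Let $u=\sum_{Q\in\mathcal D_j}\phi_Q$, where $\phi_Q$ is a $Q$-bump, and let $\sigma^2=\sum_Q|Q|\,\|\phi_Q\|_Q^2$. Then*
$$
\|\operatorname{osc}_ku\|_2\lesssim\theta^{j-k}\sigma\quad(k\le j),\qquad\|E_ku\|_2\lesssim\theta^{k-j}\sigma\quad(k\ge j). \tag{8}
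$$
*Dually, suppose that either $k\le j$ and $E_kh=0$, or $k\ge j$ and $E_kh=h$. Then*
$$
\|S_jh\|_2\lesssim\theta^{|j-k|}\,\big\|E_k|h|\big\|_2. \tag{9}
$$

*Proof.* For $k\le j$, each cube of $\mathcal D_k$ meets $O(1)$ of the $Q^*$. Hence $(\operatorname{osc}_ku)^2\lesssim\sum_Q(\operatorname{osc}_k\phi_Q)^2$, which gives the first bound.

Let $k\ge j$. If $Q^*$ lies in a single cube of $\mathcal D_k$, then $E_k\phi_Q=0$. Discard these terms and call the remaining sum $v$. Bounded overlap gives $\|v\|_2\lesssim\sigma$. In each $R\in\mathcal D_k$, the function $v$ is supported within distance $O(\kappa^j)$ of $X\setminus R$. By (6) and Cauchy–Schwarz,
$$
|E_ku|^2=|E_kv|^2\lesssim\theta^{2(k-j)}E_k(|v|^2).
$$
Integrating gives the second bound.

By $\ell^2$ duality, $\|S_jh\|_2$ is the supremum of $|\int uh|$ over finite sums $u$ with $\sigma\le1$. If $E_kh=0$, then $|\int uh|\le\int(\operatorname{osc}_ku)\,E_k|h|$. If $E_kh=h$, then $|\int uh|\le\int|E_ku|\,E_k|h|$. So (9) follows from (8). ∎

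Write
$$
K_jh(x)=\int_{\kappa^{j-1}<\rho(x,y)\le\kappa^j}K(x,y)h(y)\,d\mu(y).
$$

**Lemma 3.** *For every $x\in Q\in\mathcal D_j$, with variations taken in $t$,*
$$
\Big\|\int_{t<\rho(x,y)\le\kappa^j}K(x,y)h(y)\,d\mu(y)\Big\|_{V^2(I_j)}\lesssim S_jh(x), \tag{10}
$$
$$
\|A_th(x)-E_jh(x)\|_{V^2(I_j)}\lesssim S_jh(x). \tag{11}
$$
*In particular, $|K_jh|\lesssim S_jh$. Moreover, $K_j(1_Qh)$ is a $Q$-bump and*
$$
\|K_j(1_Qh)\|_Q\lesssim\langle|h|\rangle_Q. \tag{12}
$$

*Proof.* Let $H_1,\dots,H_N$ be disjoint sets, each a ball or a difference of two balls, with centre $x$ and radii in $I_j$. The balls may be open or closed. Suppose that $\sum|c_i|^2\le1$ and that $w$ satisfies, on $\bigcup H_i$,
$$
|w|\lesssim1,\qquad|w(y)-w(y')|\lesssim(\kappa^{-j}\rho(y,y'))^\eta.
$$
We claim that
$$
\psi=w\sum_ic_i1_{H_i}\quad\text{satisfies}\quad\|\psi\|_Q\lesssim1. \tag{13}
$$

Clearly $|\psi|\lesssim1_{Q^*}$. Let $P\in\mathcal D_k$, $k\le j$. If $P$ lies in some $H_i$, the oscillation of $\psi$ on $P$ is $O(\theta^{2(j-k)})$. Such cubes have total measure $O(|Q|)$. Otherwise every $H_i$ that meets $P$ cuts it, and the squared oscillation is $O(\sum_{i:\,H_i\text{ cuts }P}|c_i|^2)$. If $H_i$ cuts $P$, so does one of the balls defining it. Thus (7) gives
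$$
\|\operatorname{osc}_k\psi\|_2^2\lesssim\theta^{4(j-k)}|Q|+\sum_i|c_i|^2\,\theta^{2(j-k)}|Q|,
$$
which proves (13).

For (10), take $H_i=\{t_{i-1}<\rho(x,\cdot)\le t_i\}$ and $w=|Q|K(x,\cdot)$. The Hölder bound for $w$ follows from smoothness when $\rho(y,y')\le\kappa^{j-1}/2$, and from the size bound otherwise. By cancellation, $\psi$ is a $Q$-bump. Taking the supremum over $(c_i)$ and $(t_i)$ bounds the seminorm $\dot V^2$ in (10). This also bounds the supremum in $t$, because the integral vanishes at $t=\kappa^j$.

For (11), take $w=1$. Since $\|1_Q\|_Q=1$, the function $\phi=\psi-|Q|^{-1}(\int\psi)1_Q$ is a $Q$-bump of norm $O(1)$. It satisfies $\int\phi h=\int\psi\,(h-\langle h\rangle_Q)$. Using annuli for the variation and a single ball for the supremum, we obtain
$$
\|q\|_{V^2(I_j)}\lesssim S_jh(x),\qquad q(t)=\frac1{|Q|}\int_{B(x,t)}(h-\langle h\rangle_Q).
$$
Now $A_th(x)-E_jh(x)=p(t)q(t)$, where $p(t)=|Q|/|B(x,t)|$ is monotone and $O(1)$ on $I_j$. The product rule $\|pq\|_{V^2}\le\|p\|_{V^2}\|q\|_{V^2}$ gives (11).

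For (12), apply (13) and cancellation to the transposed kernel. For each $y\in Q$, the function
$$
\psi_y=|Q|K(\cdot,y)1_{\{\kappa^{j-1}<\rho(\cdot,y)\le\kappa^j\}}
$$
is a $Q$-bump of norm $O(1)$. Since $K_j(1_Qh)=|Q|^{-1}\int_Q\psi_y\,h(y)\,d\mu(y)$, Fubini's theorem gives mean zero and Minkowski's inequality gives (12). For the oscillation term, apply Minkowski's inequality with a pair of points fixed in each cube, then take the supremum over these choices. ∎

## 4. A martingale plus a square summable error

Fix $n\in\mathbb Z$. For $0<t\le\kappa^n$, let $\widetilde U_t=A_t$ or $\widetilde U_t=T_t-T_{\kappa^n}$. In both cases $\widetilde U_t$ has the same increments as $U_t$.

**Proposition 4.** *Let $f\in L^1(X)$. There are a set $\Omega$ and functions $M_k$ and $e_k\ge0$, $k\le n$, constant on the cubes of $\mathcal D_k$, such that $E_kM_{k-1}=M_k$ and*
$$
|\Omega|+\sum_{k\le n}\big(\|M_{k-1}-M_k\|_2^2+\|e_k\|_2^2\big)\lesssim\|f\|_1. \tag{14}
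$$
*Whenever $k\le n$, $x\in Q\in\mathcal D_k$ and $Q\not\subset\Omega$,*
$$
\|\widetilde U_tf(x)-M_k(x)\|_{V^2(I_k)}\lesssim e_k(x). \tag{15}
$$

*Proof.* **Decomposition of $f$.** Let $\mathcal B$ be the family of maximal cubes $P$ with $\langle|f|\rangle_P>1$. They are disjoint, $\sum_{P\in\mathcal B}|P|\le\|f\|_1$, and $\langle|f|\rangle_P\lesssim1$ by maximality. Put
$$
b_l=\sum_{P\in\mathcal B\cap\mathcal D_l}(f-\langle f\rangle_P)1_P,\qquad g=f-\sum_lb_l,\qquad g_l=E_{l-1}g-E_lg.
$$
Then $\|g\|_\infty\lesssim1$ and $\|g\|_1\le\|f\|_1$, and $g=\sum_lg_l$ is an orthogonal series in $L^2$. Therefore the numbers $\alpha_l=\|g_l\|_2+\|E_l|b_l|\|_2$ satisfy
$$
\sum_l\alpha_l^2\lesssim\|g\|_2^2+\sum_{P\in\mathcal B}|P|\lesssim\|f\|_1. \tag{16}
$$

At scale $j$ we replace $f$ by
$$
f_j=g+\sum_{l\le j}b_l=\sum_lh_{j,l},\qquad h_{j,l}=g_l+1_{l\le j}\,b_l.
$$
Let $\Omega$ be the union of the balls $B(c_P,L'\kappa^l)$ over $l\in\mathbb Z$ and $P\in\mathcal B\cap\mathcal D_l$, where $L'$ is a large constant. Then $|\Omega|\lesssim\|f\|_1$. If $Q\in\mathcal D_j$ and $Q^*$ meets such a $P$ with $l>j$, then $Q\subset\Omega$. Hence
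$$
f=f_j\text{ on }Q^*\qquad\text{if }Q\in\mathcal D_j,\ Q\not\subset\Omega. \tag{17}
$$

For all $j$ and $l$,
$$
\big\|E_j|h_{j,l}|\big\|_2\le\alpha_l,\qquad\|S_jh_{j,l}\|_2\lesssim\theta^{|j-l|}\alpha_l. \tag{18}
$$
The first bound holds because $E_j$ is a contraction and $E_j=E_jE_l$ for $l\le j$. The second is (9), with $k=l$ if $l\le j$ and with $k=l-1$ if $l>j$.

The series $\sum_lh_{j,l}$ converges in $L^1$ on every ball, so $S_jf_j\le\sum_lS_jh_{j,l}$. Young's inequality $\ell^1*\ell^2\subset\ell^2$ and (16) now give
$$
\sum_j\|S_jf_j\|_2^2\lesssim\|f\|_1. \tag{19}
$$

**Averages.** Take $M_k=E_kg=E_kf_k$ and $e_k=S_kf_k$. Then (14) follows from (16) and (19), and (15) follows from (11) and (17).

**Singular integrals.** Define
$$
R_{k,j}h=\begin{cases}\operatorname{osc}_k(K_jh),&k<j,\\ |E_kK_jh|,&k\ge j.\end{cases}
$$
This function is constant on the cubes of $\mathcal D_k$. We have two bounds for it:
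$$
\|R_{k,j}h\|_2\lesssim\theta^{|k-j|}\big\|E_j|h|\big\|_2,\qquad\|R_{k,j}h\|_2\lesssim\|S_jh\|_2.
$$
The first is (8) applied to $K_jh=\sum_{Q\in\mathcal D_j}K_j(1_Qh)$, using (12). The second holds because $|K_jh|\lesssim S_jh$ everywhere and $S_jh$ is constant on the cubes of $\mathcal D_j$.

Apply both bounds to $h_{j,l}$, use (18), and take the geometric mean. Summing in $l$, which is justified as for $S_j$, gives
$$
\|R_{k,j}f_j\|_2\lesssim\theta^{|k-j|/2}\sum_l\theta^{|j-l|/2}\alpha_l.
$$
Now set
$$
M_k=\sum_{j\le n}E_kK_jf_j,\qquad e_k=S_kf_k+\sum_{j\le n}R_{k,j}f_j.
$$
Young's inequality, (16) and (19) give $\sum_k\|e_k\|_2^2\lesssim\|f\|_1$. The terms of $M_k$ with $j\le k$ have moduli summing to at most $e_k$. So the series converges pointwise and in $L^2$, and $E_kM_{k-1}=M_k$.

Since $|E_ku-u|\le\operatorname{osc}_ku$, we have at every point
$$
\Big|M_k-\sum_{k<j\le n}K_jf_j\Big|\le e_k. \tag{20}
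$$
Together with $|K_kf_k|\lesssim S_kf_k\le e_k$, this gives $|M_{k-1}-M_k|\lesssim e_{k-1}+e_k$. This proves (14).

Finally, let $x\in Q\in\mathcal D_k$ with $Q\not\subset\Omega$. Then (17) applies to $Q$ and all its ancestors. Hence, for $t\in I_k$,
$$
\widetilde U_tf(x)=\int_{t<\rho(x,y)\le\kappa^k}K(x,y)f_k(y)\,d\mu(y)+\sum_{k<j\le n}K_jf_j(x).
$$
So (15) follows from (10) and (20). ∎

## 5. Proof of the theorem

Write $W(x;I)=W(U_tf(x):t\in I)$.

**One stopping step.** We claim that each $Q_0\in\mathcal D_n$ has a family $\mathcal P(Q_0)$ of disjoint subcubes, of total measure at most $|Q_0|/2$, such that
$$
\begin{aligned}
W(x;[\kappa^l,\kappa^n])&\lesssim\langle|f|\rangle_{Q_0^*}&&\text{if }x\in P\in\mathcal P(Q_0)\cap\mathcal D_l,\\
W(x;(0,\kappa^n])&\lesssim\langle|f|\rangle_{Q_0^*}&&\text{if }x\in G(Q_0):=Q_0\setminus\textstyle\bigcup\mathcal P(Q_0).
\end{aligned} \tag{21}
$$

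The left sides depend only on $f1_{Q_0^*}$, so we may assume that $f$ vanishes outside $Q_0^*$. If $f=0$ almost everywhere, take $\mathcal P(Q_0)=\emptyset$. Otherwise normalize $\|f\|_1=\delta|Q_0|$, where $\delta>0$ is a small structural constant. Apply Proposition 4 and put
$$
F=\Omega\cup\{W(M_k:k\le n)>7\}\cup\Big\{\sum_{k\le n}e_k^2>1\Big\}.
$$
Lemma 1 for the martingale $(M_{n-i})_{i\ge0}$, Chebyshev's inequality and (14) give $|F|\lesssim\delta|Q_0|$. Fix $\delta$ so that $|F|\le|Q_0|/2$. Let $\mathcal P(Q_0)$ consist of the maximal subcubes of $Q_0$ contained in $F$.

Consider a subcube $Q\in\mathcal D_k$ of $Q_0$ that contains a point $z\notin F$, and let $x$ be any point of $Q$. For $k\le j\le n$, the points $x$ and $z$ lie in the same cube of $\mathcal D_j$. That cube is not contained in $\Omega$, and $M_j$ and $e_j$ take the same values at $x$ and $z$.

Partition $[\kappa^{k-1},\kappa^n]$ into intervals $I_j'\subset I_j$, $k\le j\le n$, and write
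$$
\widetilde U_tf(x)=M_j(z)+\varepsilon(t),\qquad t\in I_j'.
$$
An increasing sequence enters and leaves each $I_j'$ at most once. Separate the increments within an interval from those between intervals, and use (15):
$$
\dot V^2(\varepsilon)^2\le\sum_j\dot V^2(\varepsilon|_{I_j'})^2+4\sum_j\sup_{I_j'}|\varepsilon|^2\lesssim\sum_je_j(z)^2\le1.
$$
Consequently
$$
W(x;[\kappa^{k-1},\kappa^n])\le W(M_j(z):j\le n)+\dot V^2(\varepsilon)\lesssim1\simeq\langle|f|\rangle_{Q_0^*}.
$$
If $x\in P\in\mathcal P(Q_0)$, take $Q$ to be the parent of $P$. If $x\in G(Q_0)$, every subcube of $Q_0$ containing $x$ qualifies, and we let $k\to-\infty$. This proves (21).

**Iteration.** Return to the original $f$. Let $\mathcal S^n$ be the smallest family that contains $\mathcal D_n$ and contains $\mathcal P(Q)$ whenever it contains $Q$. The sets $G(Q)$, $Q\in\mathcal S^n$, are disjoint and $|G(Q)|\ge|Q|/2$. So $\mathcal S^n$ is $\frac12$-sparse.

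The cubes produced from $Q_0\in\mathcal D_n$ after $m$ steps have total measure at most $2^{-m}|Q_0|$. Thus, for almost every $x$, the cubes of $\mathcal S^n$ containing $x$ form a finite chain, and $x\in G(Q)$ for the smallest one. Adding (21) along this chain by means of (5) gives
$$
W(x;(0,\kappa^n])\lesssim\mathcal A_{\mathcal S^n}f(x).
$$
The left side increases to $W(x;(0,\infty))$ as $n\to\infty$. This proves the bound for $W$ in (2).

It remains to bound the supremum. For singular integrals, $T_tf(x)\to0$ as $t\to\infty$, so $\sup_t|T_tf(x)|\le W(x;(0,\infty))$. For averages, $|A_{\kappa^n}f(x)|\lesssim\langle|f|\rangle_{Q^*}$ when $x\in Q\in\mathcal D_n$, and this cube belongs to $\mathcal S^n$. Therefore
$$
\sup_{t\le\kappa^n}|A_tf(x)|\le|A_{\kappa^n}f(x)|+W(x;(0,\kappa^n])\lesssim\mathcal A_{\mathcal S^n}f(x).
$$
Letting $n\to\infty$ completes the proof of (2), and hence of the theorem. ∎
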